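\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\s}{\sigma}

\title{Unknot diagrams that need quadratically many Reidemeister moves even when saddle moves are allowed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the quadratic lower bound of Hass and Nowik from isotopies to arbitrary cobordisms. We give unknot diagrams with $N$ crossings which, if $s$ saddle moves are permitted, take $\Theta(N^2/(s+1))$ Reidemeister moves to untangle, for all $s$ up to a constant fraction of $N$. Every slice disc bounded by one of these diagrams has quadratically many triple points.
\end{abstract}

\section{Introduction}

We construct unknot diagrams $D_n$, with $12n$ crossings, that remain hard to untangle when the knot may be cut and reconnected along the way. With $s$ saddle moves available, where $s+1\le n/22$, the least number of Reidemeister moves that untangle $D_n$ lies between $n^2/(156(s+1))$ and $25n^2/(s+1)$. The lower bound counts only moves of type III, and it depends on the saddle moves only through the topology of the surface that they produce. In particular it is quadratic for every concordance, however many saddles that concordance has. We know of no earlier superlinear bound in this setting.

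Diagrams of the same knot, in $S^2$ or in $\R^2$, are related by the Reidemeister moves RI, RII and RIII. For a diagram of the unknot with $N$ crossings, Hass and Lagarias \cite{HL} bounded the number of moves needed to reach the trivial diagram $U$ by an exponential function of $N$. Lackenby \cite{L1} lowered this to $(236N)^{11}$, and later obtained a polynomial bound for each link type \cite{L2}.

In the other direction, Hass and Nowik \cite{HN2} found unknot diagrams with $7n-1$ crossings that need at least $2n^2+3n-2$ moves. A similar result for the two-component unlink is in \cite{HHN}. The proof in \cite{HN2} rests on the fact that a Reidemeister move has little effect on the linking numbers obtained by smoothing the crossings \cite{HN1}. Saddle moves are far more drastic. For example, one saddle move at the end of a twist region lets all of its crossings be removed by RI moves. Our improvement on \cite{HN2} lies in the class of moves allowed. We do not raise the exponent $2$, and for Reidemeister moves alone our constant is smaller than theirs. Whether some unknot diagrams need a superquadratic number of moves is left open.

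We work with unoriented link diagrams. A \emph{birth} or \emph{death} adds or removes a circle bounding a disc disjoint from the rest of the diagram. A \emph{saddle move} takes a disc that meets the diagram in two disjoint embedded arcs, and joins their four endpoints in the other way without crossings. It need not respect any orientation. An \emph{untangling} of a knot diagram $D$ is a finite sequence of Reidemeister moves, births, deaths, saddle moves and crossing changes leading from $D$ to $U$. We write $d_s(D)$ for the least number of Reidemeister moves in an untangling with at most $s$ saddle moves and no crossing changes.

Follow an untangling by the death of $U$. The circles that parametrize the successive diagrams then sweep out a compact surface, as in the usual description of surfaces in $4$-space by movies \cite{CS}. Let $F$ be the component whose boundary is the circle parametrizing $D$. The \emph{Betti number} of the untangling is
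$$b=\dim H_1(F;\Z/2)=1-\chi(F).$$
Since $F$ contains at least one death, $b$ is at most the number of saddle moves. An untangling without crossing changes and with $b=0$ describes a slice disc, and the triple points of a movie are its RIII moves.

Our method is to follow each crossing of $D$ through the untangling and to count intersections of the resulting curves on $F$. Such curves, and the pairing of crossings that they induce, were used by Carter \cite{C}, Hrencecin and Kauffman \cite{HK} and Turaev \cite{T} to show that certain curves in surfaces are nontrivial or bound no disc. Autord and Dehornoy \cite{AD} used similar curves to count braid relations. We combine them with a rank estimate for triangular matrices of the kind proved by Pudl\'ak and Vav\v{r}\'in \cite{PV}.

\section{The diagrams}

Braids are drawn from left to right, and the generator $\s_i$ is a positive crossing when both strands point to the right. Consider the pure $3$-braid words
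$$u=\s_1^3\s_2^2\s_1,\qquad v=\s_2^3\s_1^2\s_2 .$$
Let $D_n$ be obtained from the word $u^nv^n$ by adding a straight fourth strand and closing up as in Figure~\ref{fig}. On the right, strand $1$ is joined to $2$ and strand $3$ to $4$. On the left, strand $2$ is joined to $3$ and strand $1$ to $4$.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=.55,thick]
\foreach \y in {1,2,3,4}{
  \draw (0,-\y)--(11,-\y);
  \node at (.7,-\y+.35) {\small $\y$};}
\draw[fill=white] (1.8,-.6) rectangle (5,-3.4);
\draw[fill=white] (6.4,-.6) rectangle (9.6,-3.4);
\node at (3.4,-2) {$u^n$};
\node at (8,-2) {$v^n$};
\draw (0,-2) arc (90:270:.5);
\draw (0,-1) arc (90:270:1.5);
\draw (11,-1) arc (90:-90:.5);
\draw (11,-3) arc (90:-90:.5);
\end{tikzpicture}
\caption{The diagram $D_n$.}
\label{fig}
\end{figure}

\begin{thm}\label{main}
The diagram $D_n$ has $12n$ crossings and represents the unknot. The following hold in $S^2$ and in $\R^2$.
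\begin{enumerate}
\item[(a)] If an untangling of $D_n$ has $t$ RIII moves, $c$ crossing changes and Betti number $b$, then
$$\sqrt{39(b+1)\,t}\ \ge\ n-c-11(b+1).$$
\item[(b)] For every integer $s\ge0$ we have $d_s(D_n)\le 24n^2/(s+1)+18n$.
\end{enumerate}
Consequently, whenever $s+1\le n/22$,
$$\frac{n^2}{156(s+1)}\ \le\ d_s(D_n)\ \le\ \frac{25n^2}{s+1}.$$
\end{thm}

Thus for $n\ge11$ every slice disc with boundary diagram $D_n$ has at least $(n-11)^2/39$ triple points. The range of $s$ is as large as possible, up to a constant factor, for a lower bound on RIII moves. Indeed, any crossing can be removed by one saddle move and one RI move, so $12n$ saddle moves make RIII moves unnecessary.

An untangling in $\R^2$ is also one in $S^2$. It is therefore enough to establish (a) on the sphere and (b) in the plane. We begin with a construction that applies to any untangling of any oriented knot diagram $D$.

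Every crossing that appears in the untangling has a \emph{life}. It begins in $D$ or at an RI or RII move, and ends at an RI or RII move. A crossing survives a crossing change. It also survives an RIII move, where it is identified by the two strands that form it. Join two lives whenever they begin at the same RII move, and whenever they end at the same RII move. The lives are then arranged in paths and cycles. A path containing a crossing of $D$ is called a \emph{track}, and the crossings of $D$ on it are its \emph{ends}. Each crossing of $D$ is an end of exactly one track. A track is either \emph{returning}, with two ends, or \emph{terminal}, running from its single end to an RI move.

The two preimages of a crossing move in $F$ as we follow a track. For a returning track with ends $x,x'$ they trace two paths, joining the preimages of $x$ to those of $x'$. For a terminal track with end $x$ the two paths meet at the RI move, and form one path joining the two preimages of $x$. Attach a round disc to $\partial F$ to obtain a closed surface $\widehat F$, so that $\dim H_1(\widehat F;\Z/2)=b$. In this disc join the two preimages of each crossing of $D$ by a straight chord. The paths of a track $\gamma$, together with the chords of its ends, form a closed curve $\widehat\gamma$ in $\widehat F$.

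All matrices and intersection numbers below are taken over $\Z/2$. For distinct crossings $x,y$ of $D$, put $M(x,y)=1$ if their chords cross and $M(x,y)=0$ otherwise. Put $M(x,x)=1$ if $x$ is positive and $M(x,x)=0$ if it is negative. For tracks $\gamma,\delta$, possibly equal, let $M(\gamma,\delta)$ be the sum of $M(x,y)$ over all ends $x$ of $\gamma$ and $y$ of $\delta$, and define
\begin{equation}\label{X}
X(\gamma,\delta)=M(\gamma,\delta)+\widehat\gamma\cdot\widehat\delta .
\end{equation}
The matrix $(\widehat\gamma\cdot\widehat\delta)$ has rank at most $b$. Call an unordered pair of distinct tracks \emph{odd} if $X(\gamma,\delta)=1$.

\begin{lem}\label{tracks}
An untangling with $t$ RIII moves has at most $3t$ odd pairs. If $\gamma$ is a returning track on which no crossing change occurs, then $X(\gamma,\gamma)=1$.
\end{lem}

\begin{proof}
For $\gamma\ne\delta$, the term $M(\gamma,\delta)$ counts the intersections of $\widehat\gamma$ and $\widehat\delta$ in the attached disc. So $X(\gamma,\delta)$ counts their intersections in $F$. Paths of different tracks meet in $F$ only at RIII moves. At such a move two preimages of crossings pass each other on each of the three strands, which gives three transverse intersections. This proves the first claim.

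Now let $\gamma$ be as in the second claim, with ends $x,x'$. Direct the two strands at $x$ by the orientation of $D$, and carry these directions along $\gamma$. They give a sign to each crossing on $\gamma$, and this sign is constant during each life. The two crossings of an RII move have opposite signs, however the two strands are directed. The track sets out forwards in time and arrives backwards in time, so it turns at an odd number of RII moves. Hence the carried directions give $x'$ the sign opposite to that of $x$.

The two paths of $\gamma$ avoid the births, deaths and saddles. The carried direction of the strand, followed by the direction of increasing time, therefore gives a continuous local orientation of $F$ along each path. In the same way the orientation of $D$ orients a collar of $\partial F$, and with it the attached disc. So $\widehat\gamma$ reverses orientation precisely when exactly one of the two carried directions at $x'$ disagrees with the orientation of $D$. By the previous paragraph, this happens precisely when $x$ and $x'$ have the same sign in $D$. The homology class of a loop in a closed surface has self-intersection number $1$ if and only if the loop reverses orientation. Therefore
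$$\widehat\gamma\cdot\widehat\gamma=1+M(x,x)+M(x',x')=1+M(\gamma,\gamma).\qedhere$$
\end{proof}

\noindent
{\bf Proof of Theorem~\ref{main}.}
We first compute $M$ for $D_n$. Number the strands by their positions at the left. Orient the knot so that it runs to the right along strand $1$, to the left along $2$, to the right along $3$ and to the left along $4$. The crossings fall into four sets:
\begin{center}
\begin{tabular}{c|cccc}
set & subword & strands & sign & size\\ \hline
$A$  & $u^n$ & $1,2$ & $-$ & $4n$\\
$B$  & $u^n$ & $1,3$ & $+$ & $2n$\\
$A'$ & $v^n$ & $2,3$ & $-$ & $4n$\\
$B'$ & $v^n$ & $1,3$ & $+$ & $2n$
\end{tabular}
\end{center}
From left to right, the crossings of $u^n$ follow the pattern $(AAABBA)^n$. The matrix $M$ has the following properties.
\begin{enumerate}
\item[(M1)] On each of the four sets $M$ is constant, diagonal included. Indeed, two crossings of $A$, or of $A'$, are met in opposite orders on their two strands, so their chords are disjoint, and these crossings are negative. Two crossings of $B$, or of $B'$, are met in the same order on both strands, so their chords cross, and these crossings are positive.
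\item[(M2)] If $x$ lies in $u^n$ and $y$ in $v^n$, then $M(x,y)$ depends only on the sets containing $x$ and $y$, since these determine the cyclic order of the four preimages.
\item[(M3)] If $x\in A$ and $y\in B$, then $M(x,y)=1$ exactly when $y$ is to the right of $x$. Indeed, one of the arcs between the preimages of $x$ consists of the parts of strands $1$ and $2$ to the right of $x$.
\end{enumerate}

To prove (a), fix an untangling and put $m=b+1$. For sets $G,H$ in the table, let $N_{GH}$ be the number of returning tracks of \emph{type} $GH$, that is, with one end in $G$ and the other in $H$. Let $N_A$ be the number of terminal tracks with end in $A$. Counting ends in $A$ and in $B$ gives
$$4n=N_A+2N_{AA}+N_{AB}+N_{AA'}+N_{AB'},\qquad 2n\ge N_{AB}+2N_{BB},$$
and so
\begin{equation}\label{count}
2n\le N_A-2N_{BB}+2N_{AA}+N_{AA'}+N_{AB'} .
\end{equation}
We bound the right side in terms of the number of odd pairs.

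Let $GH$ be one of the four types $AA$, $BB$, $AA'$, $AB'$. Let $e_{GH}$ be the number of odd pairs with both tracks of this type, and let $c_{GH}$ be the number of tracks of this type on which a crossing change occurs. By (M1) and (M2), $M(\gamma,\delta)$ has the same value for all $\gamma,\delta$ of type $GH$, equal or not. By \eqref{X}, the restriction of $X$ to these tracks has rank at most $m$.

Form the graph whose vertices are the $z=N_{GH}-c_{GH}$ tracks of type $GH$ without crossing changes, and whose edges are the odd pairs among them. By Lemma~\ref{tracks}, $X$ restricts to the identity matrix on any independent set. So independent sets have at most $m$ elements. Tur\'an's theorem says that such a graph has at least $z(z-m)/(2m)$ edges. Hence
\begin{equation}\label{ret}
N_{GH}\le c_{GH}+m+\sqrt{2m\,e_{GH}} .
\end{equation}

We turn to the terminal tracks. Mark each crossing of $A$ that is the end of a terminal track, and each crossing of $B$ whose track is not of type $BB$. Distinct marked crossings lie on distinct tracks, and we write $\gamma_x$ for the track of $x$. Let $e_0$ be the number of odd pairs $\{\gamma_x,\gamma_y\}$ with $x\in A$ and $y\in B$ both marked. We claim that
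\begin{equation}\label{term}
N_A\le 4N_{BB}+16m+\sqrt{32m\,e_0} .
\end{equation}

Let $q=\lfloor\sqrt{e_0/(2m)}\rfloor+1$, so that $e_0<2mq^2$. Read the crossings of $u^n$ from left to right, cutting off consecutive segments $R_1,S_1,\dots,R_{2m},S_{2m}$. A segment $R_i$ is complete as soon as it contains $2q$ marked crossings of $A$. A segment $S_i$ is complete as soon as it contains $q$ marked crossings of $B$.

Suppose that all these segments can be completed. Choose, uniformly and independently, a marked crossing $x_i\in A$ in each $R_i$ and a marked crossing $y_j\in B$ in each $S_j$. By (M3), $M(x_i,y_j)=1$ exactly when $i\le j$, so the matrix $(M(x_i,y_j))$ has rank $2m$. The only end of $\gamma_{x_i}$ is $x_i$. If $\gamma_{y_j}$ has a second end, that end is not in $B$, and by (M1) and (M2) its contribution to $M(\gamma_{x_i},\gamma_{y_j})$ does not depend on $i$. These contributions form a matrix of rank at most $1$. By \eqref{X}, the matrix $(X(\gamma_{x_i},\gamma_{y_j}))$ has rank at least $2m-1-b=m$, and so it has at least $m$ nonzero entries. But each of the $e_0$ odd pairs occurs in this matrix with probability at most $1/(2q^2)$. This gives $e_0\ge 2mq^2$, a contradiction.

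So the crossings run out first, and the segments cover $u^n$, with one of them incomplete and any later ones empty. Together the $R_i$ contain at most $4mq$ marked crossings of $A$. Since $B$ has $2N_{BB}$ unmarked crossings, the $S_i$ together contain at most $2mq+2N_{BB}$ crossings of $B$. In the pattern $(AAABBA)^n$, a segment with $j$ letters $B$ meets at most $j/2+1$ runs of letters $A$, and so has at most $2j+4$ letters $A$. Therefore
$$N_A\le 4mq+2(2mq+2N_{BB})+8m=4N_{BB}+8m(q+1),$$
which implies \eqref{term}.

The numbers $e_0,e_{AA},e_{BB},e_{AA'},e_{AB'}$ count disjoint sets of odd pairs, so their sum is at most $3t$ by Lemma~\ref{tracks}. The four numbers $c_{GH}$ sum to at most $c$. Substituting \eqref{term} and then \eqref{ret} into \eqref{count}, and applying the Cauchy--Schwarz inequality, we get
\begin{align*}
2n&\le 2c+22m+\sqrt m\,\Bigl(\sqrt{32e_0}+\sqrt{8e_{AA}}+\sqrt{8e_{BB}}+\sqrt{2e_{AA'}}+\sqrt{2e_{AB'}}\Bigr)\\
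&\le 2c+22m+\sqrt{52m\cdot 3t}.
\end{align*}
Dividing by $2$ gives (a).

For (b) we describe an untangling. Replacing $\s_1\s_2\s_1$ by $\s_2\s_1\s_2$, or the reverse, is an RIII move. The full twist $w=(\s_1\s_2)^3$ has the following properties.
\begin{enumerate}
\item[(i)] Each of the words $\s_1\s_2(\s_2\s_1\s_2)\s_2$ and $\s_1(\s_1\s_2\s_1)\s_1\s_2$ becomes $w$ after one RIII move.
\item[(ii)] The word $w\s_i$ becomes $\s_iw$ after two RIII moves. Indeed, two moves exchange $w$ and $(\s_2\s_1)^3$, while $w\s_1=\s_1(\s_2\s_1)^3$ and $(\s_2\s_1)^3\s_2=\s_2w$ as words.
\item[(iii)] If $w=\s_1\cdot\s_2\s_1\cdot\s_2\cdot\s_1\s_2$ is directly followed by a cap joining positions $1$ and $2$, then it can be erased by four moves. An RII move removes the last factor and shifts the cap to positions $2,3$. An RI move removes $\s_2$. An RII move removes $\s_2\s_1$ and shifts the cap back. An RI move removes $\s_1$.
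\end{enumerate}

Suppose that a subword $u^kv^k$, with $k\ge1$, is directly followed by a cap joining positions $1$ and $2$. Its middle part is
$$uv=\s_1^2\,(\s_1\s_2^2\s_1\s_2^2)\,\s_2\s_1^2\s_2 .$$
Turn the bracketed word into $w$, carry it past the $6k-2$ letters to its right, and erase it. What remains of the middle part is $\s_1^2\s_2\s_1^2\s_2$. Turn this into $w$, carry it past $6k-6$ letters, and erase it too. We reach $u^{k-1}v^{k-1}$ after $24k-6$ moves. Repeating, we erase $u^kv^k$ in $12k^2+6k$ Reidemeister moves. The case $k=n$ shows that $D_n$ represents the unknot.

Now let $r=\lfloor s/2\rfloor+1\ge (s+1)/2$, and write $n=k_1+\dots+k_r$ with integers $0\le k_i\le n/r+1$. For $i=1,\dots,r-1$ in turn, make a saddle move between positions $1$ and $2$ just after the central subword $u^{k_i}v^{k_i}$. Erase that subword using the new cap, and then undo the saddle move by a second one. The remaining word $u^{k_r}v^{k_r}$ is erased using the cap already present in $D_n$. This untangling has $2(r-1)\le s$ saddle moves, and its number of Reidemeister moves is
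$$\sum_{i=1}^r(12k_i^2+6k_i)\le 12n\Bigl(\frac nr+1\Bigr)+6n\le\frac{24n^2}{s+1}+18n .$$
This proves (b).

Finally, let $s+1\le n/22$. An untangling with at most $s$ saddle moves has $b\le s$, so (a) with $c=0$ gives $39(s+1)t\ge n^2/4$. Also $18n\le n^2/(s+1)$. The last assertion of the theorem follows.
\qed

\end{document}
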